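\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RNp}{\R^{N+1}_+}
\newcommand{\Sp}{\mathbb{S}^{N}_+}
\newcommand{\SN}{\mathbb{S}^{N-1}}
\newcommand{\Dsm}{(-\Delta+m^2)^s}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Local asymptotics for relativistic Schr\"odinger operators]
{A short proof of the local asymptotics for relativistic Schr\"odinger
operators with a singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fall and Felli on the behavior of
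solutions to relativistic fractional equations at the pole of a Hardy type
potential. No blow-up analysis is needed, and the limit profile is found before
any regularity is proved. We also show that, for $s\le 1/2$ and $N\ge2$, the
$C^{1,\alpha}$ convergence in the original statement requires one more
assumption on the potential.
\end{abstract}

\maketitle

\section{Introduction}\label{s:int}

Let $s\in(0,1)$, $N>2s$, $m\ge0$, and let $\Omega\subset\R^N$ be an open set
containing $0$. This paper is concerned with the behavior at the origin of real
solutions to
\begin{equation}\label{eq:main}
\Dsm u=Wu\quad\text{in }\Omega,\qquad W(x)=\frac{a(x/|x|)}{|x|^{2s}}+h(x),
\end{equation}
where $a\in C^1(\SN)$ and, for some $\chi\in(0,1)$,
\begin{equation}\label{eq:h}
h\in C^1(\Omega\setminus\{0\}),\qquad
|h(x)|+|x\cdot\nabla h(x)|=O(|x|^{-2s+\chi})\quad\text{as }x\to0 .
\end{equation}
The first term of $W$ scales like $(-\Delta)^s$, so it enters the leading order
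of $u$, while $h$ and the mass fade at small scales. The model case is the
relativistic Coulomb Hamiltonian \cite{Herbst}, in which $s=1/2$ and $a$ is
constant.

Let $H^s_m(\R^N)$ be the completion of $C_c^\infty(\R^N)$ for the scalar product
$(u,\varphi)_{H^s_m}=\int(|\xi|^2+m^2)^s\,\widehat u\,
\overline{\widehat\varphi}\,d\xi$. We call $u\in H^s_m(\R^N)$ a weak solution
to \eqref{eq:main} if $(u,\varphi)_{H^s_m}=\int Wu\varphi\,dx$ for all
$\varphi\in C_c^\infty(\Omega)$. The possible profiles of $u$ come from the
following problem on the half-sphere
$\Sp=\{\theta=(\theta_1,\theta')\in\mathbb S^N:\theta_1>0\}$:
\begin{equation}\label{eq:eig}
\begin{cases}
-\operatorname{div}_{\mathbb S^N}(\theta_1^{1-2s}\nabla_{\mathbb S^N}\psi)
=\mu\,\theta_1^{1-2s}\psi&\text{in }\Sp,\\
-\lim_{\theta_1\to0^+}\theta_1^{1-2s}\nabla_{\mathbb S^N}\psi\cdot\mathbf e_1
=\kappa_s\,a\psi&\text{on }\partial\Sp=\SN,
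\end{cases}
\end{equation}
where $\kappa_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$. Its eigenvalues are denoted by
$\mu_1(a)\le\mu_2(a)\le\cdots$; see Section \ref{s:hardy}. As in \cite{FF}, the
standing assumption is
\begin{equation}\label{eq:pos}
\mu_1(a)>-\nu^2,\qquad\text{where }\nu:=\frac{N-2s}2 .
\end{equation}
We write $B'_r$ for the ball of $\R^N$ with center $0$ and radius $r$. Positive
H\"older exponents are always non-integers, and $C^{n+\alpha}$ stands for
$C^{n,\alpha}$.

\begin{Theorem}\label{t:main}
Assume \eqref{eq:h} and \eqref{eq:pos}, and let
$u\in H^s_m(\R^N)\setminus\{0\}$ be a weak solution to \eqref{eq:main}. Then
\eqref{eq:eig} has an eigenvalue $\mu_{k_0}(a)$ and a corresponding
eigenfunction $\psi$, with $\psi(0,\cdot)\not\equiv0$, such that
\begin{equation}\label{eq:conv}
\tau^{-\gamma}u(\tau x)\to|x|^\gamma\psi\big(0,\tfrac x{|x|}\big)
\quad\text{as }\tau\to0^+,\qquad \gamma=-\nu+\sqrt{\nu^2+\mu_{k_0}(a)} .
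\end{equation}
The convergence holds in $C^\beta_\loc(\R^N\setminus\{0\})$, and hence in
$C^\beta(\SN)$,
\begin{itemize}
\item[(i)] for every $\beta<2s$;
\item[(ii)] for every $\beta<1+2s$, provided that
\begin{equation}\label{eq:grad}
|\nabla h(x)|=O(|x|^{-1-2s})\quad\text{as }x\to0 .
\end{equation}
\end{itemize}
\end{Theorem}

The asymptotics \eqref{eq:conv} is due to Fall and Felli
\cite[Theorem 1.1]{FF}, who had treated $m=0$ and constant $a$ in \cite{FF0}.
They state it with convergence in $C^{1,\alpha}_\loc(B_1'\setminus\{0\})$ for
some $\alpha>0$, without assuming \eqref{eq:grad}. Theorem \ref{t:main}
contains that statement if $s>1/2$, by (i), and if $N=1$, since then
\eqref{eq:h} implies \eqref{eq:grad}. For all other values of $N$ and $s$ the
$C^{1,\alpha}$ convergence can fail under \eqref{eq:h} alone, because the
threshold in (i) is sharp.

\begin{Proposition}\label{p:counter}
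Let $N\ge2$, $s\in(0,1)$, $m\ge0$ and $a\equiv0$. There are a function $h$
satisfying \eqref{eq:h} and a positive weak solution to \eqref{eq:main} for
which \eqref{eq:conv} holds in $C^\beta_\loc(B_1'\setminus\{0\})$ for no
$\beta>2s$.
\end{Proposition}

Condition \eqref{eq:grad} says that the gradients of the rescaled potentials
$\tau^{2s}h(\tau\,\cdot)$ stay locally bounded away from $0$. It is used
tacitly in \cite{FF}, when Proposition 3.7 of that paper is applied in the proof
of its Lemma 5.9. (We follow the text and the numbering of the arXiv version of
December 2013.)

The proof in \cite{FF} begins with a Schauder theory for the extended problem,
built on Moser iteration, a Harnack inequality and Bessel kernel estimates. This
theory justifies a Pohozaev identity, which gives a limit for the Almgren
frequency \cite{Alm,GL}. Blow-up limits along subsequences are then classified.
Further arguments show that the normalizing factor is asymptotic to a power and
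that the limit is independent of the subsequence. The later work on such
asymptotics that we know keeps this scheme, although the Pohozaev identity can
now be reached by Sobolev regularity \cite{FS}, or as an inequality by
approximation \cite{DFV}. Carleman estimates give strong unique continuation for
rougher potentials when $m=0$, see R\"uland \cite{Ru} and, for potentials in
$L^{N/(2s)}_\loc$ and $N\ge3$, Prasad \cite{Pr}; those results do not provide
\eqref{eq:conv}.

Our proof has two main steps. In the variable $t=-\log|z|$, the extension of $u$
solves a second order equation in a Hilbert space, with an exponentially small
perturbation. First, \emph{the solution decays at most exponentially}
(Lemma \ref{l:lower}). Second, \emph{any exponential rate of decay can be
improved by a fixed amount, up to finitely many explicit modes}
(Lemma \ref{l:improve}). So a nonzero mode must appear after finitely many
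improvements. This gives at once the exponent, the profile, its nontriviality and
the convergence of the whole family.

Both steps use only the weak formulation, because the boundary potential is kept
inside a quadratic form and the solution minimizes an energy near the pole.
Regularity serves only to strengthen the topology in \eqref{eq:conv}. It is
therefore needed only for the trace, and there the heat kernel suffices.

The ideas behind the two steps are classical. The first is logarithmic convexity
in the sense of Agmon and Nirenberg \cite{AN1,AN2}. It amounts to an upper bound
for Almgren's frequency, obtained, as Almgren did, from inner and outer variations
of a minimizer. The second is the method of exponential weights of
Agmon--Nirenberg \cite{AN1}, Pazy \cite{Pazy} and Kondrat'ev \cite{Ko}; see also
\cite{MP}. For local equations with Hardy potentials, cylindrical variables were
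combined with blow-up analysis by Felli and Ferrero \cite{FeFe}. Subtracting a
potential to obtain interior estimates is also standard, see e.g.\ \cite{Si}.
Our contribution is to run these arguments at the level of forms, where they
replace the scheme described above. We prove all of them here, and quote only the
extension theorem \eqref{eq:ext} and textbook facts.

The consequences drawn in \cite[Corollary 1.2, Theorems 1.3 and 1.4]{FF} follow
in a few lines, and need no additional assumption.

\begin{Corollary}\label{c:ucp}
Let $u\in H^s_m(\R^N)\setminus\{0\}$ be a weak solution to \eqref{eq:main}.
\begin{itemize}
\item[(i)] Under \eqref{eq:h} and \eqref{eq:pos}, $u$ does not vanish to
infinite order at $0$.
\item[(ii)] If $a\equiv0$ and $h\in C^1(\Omega)$, then for each $x_0\in\Omega$
the function $u(x_0+\cdot)$ satisfies \eqref{eq:conv} in $C^\beta_\loc(\R^N)$
for all $\beta<1+2s$. Moreover, $\{x\in\Omega:u(x)=0\}$ has measure zero.
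\end{itemize}
\end{Corollary}

Section \ref{s:hardy} introduces the extension and the cylindrical variables,
and Section \ref{s:holder} contains the H\"older estimates. The two main steps
are carried out in Section \ref{s:cyl}, which ends with the proofs of
Theorem \ref{t:main} and Corollary \ref{c:ucp}. Proposition \ref{p:counter} is
proved in the appendix and is not used elsewhere.

\section{Hardy type inequalities and cylindrical variables}\label{s:hardy}

For a symmetric bilinear form $q$ we write $q(\psi)=q(\psi,\psi)$. Let
$L=L^2(\Sp;\theta_1^{1-2s})$, with scalar product $\la\cdot,\cdot\ra$ and norm
$\|\cdot\|$. Let $V$ be the completion of $C^\infty(\overline{\Sp})$ for the norm
$(\|\nabla\psi\|^2+\|\psi\|^2)^{1/2}$, and put
\[
q(\psi,\varphi)=\la\nabla\psi,\nabla\varphi\ra+\nu^2\la\psi,\varphi\ra
-\kappa_s\int_{\SN}a\psi\varphi\,dS' .
\]
The weak form of \eqref{eq:eig} is
$q(\psi,\varphi)=(\nu^2+\mu)\la\psi,\varphi\ra$ for all $\varphi\in V$.

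\begin{Lemma}\label{l:sphere}
The trace $V\to L^2(\SN)$ is continuous. The space $L$ has an orthonormal basis
of eigenfunctions $\psi_k$ of \eqref{eq:eig}, with eigenvalues
$\mu_k(a)\to+\infty$. Under \eqref{eq:pos}, $q$ is an equivalent scalar product
on $V$, with orthonormal basis $\psi_k/\lambda_k$, where
$\lambda_k=\sqrt{\nu^2+\mu_k(a)}>0$.
\end{Lemma}

\begin{proof}
For $f\in C^1([0,\e])$, the bound $\max|f|\le\min|f|+\int_0^\e|f'|$ and the
Cauchy--Schwarz inequality give
\begin{equation}\label{eq:1d}
\max_{[0,\e]}f^2\le C_s\int_0^\e y^{1-2s}
\big(\e^{2s}|f'|^2+\e^{2s-2}f^2\big)\,dy .
\end{equation}
We apply this along the meridians, $y$ being the latitude, and integrate over
$\SN$. With $\e=1$, it shows that the trace is continuous and that
$\int_{\{\theta_1<\delta\}}\theta_1^{1-2s}\psi^2\le C\delta^{2-2s}\|\psi\|_V^2$
for small $\delta$. By Rellich's theorem on $\{\theta_1>\delta\}$, the embedding
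$V\subset L$ is then compact. With $\e$ small, it gives
$q(\psi)\ge\frac12\|\nabla\psi\|^2-C\|\psi\|^2$. So the spectral theorem applies,
and $q(\psi)\ge(\nu^2+\mu_1(a))\|\psi\|^2$. Under \eqref{eq:pos}, the last two
inequalities show that $q$ is coercive.
\end{proof}

Points of $\RNp$ are written $z=(y,x)$, with $y>0$. Let $\mathcal D_m$ be the
completion of $C_c^\infty(\overline{\RNp})$ for
\[
\E_m(w,\Phi)=\int_{\RNp}y^{1-2s}(\nabla w\cdot\nabla\Phi+m^2w\Phi)\,dz .
\]
We use the extension theorem of Caffarelli--Silvestre \cite{CS} and
Stinga--Torrea \cite{ST} in the following form: \emph{every $u\in H^s_m(\R^N)$
is the trace of a function $w=\mathcal H_mu\in\mathcal D_m$ such that}
\begin{equation}\label{eq:ext}
\E_m(w,\Phi)=\kappa_s\,(u,\Phi(0,\cdot))_{H^s_m}
\quad\text{for all }\Phi\in\mathcal D_m .
\end{equation}
Explicitly, $\widehat w(y,\xi)=\vartheta(y\sqrt{|\xi|^2+m^2})\,\widehat u(\xi)$,
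where $\vartheta(y)=2^{1-s}y^sK_s(y)/\Gamma(s)$ is the decaying solution to
$(y^{1-2s}\vartheta')'=y^{1-2s}\vartheta$ with $\vartheta(0)=1$. Since
$-y^{1-2s}\vartheta'\to\kappa_s$ as $y\to0$, identity \eqref{eq:ext} is an
integration by parts in $y$ for each fixed $\xi$.

To a function $w$ on $\RNp$ we associate its Emden--Fowler transform
\[
\widetilde w(t)(\theta)=e^{-\nu t}w(e^{-t}\theta),\qquad t\in\R,\ \theta\in\Sp .
\]
For $w\in C_c^\infty(\overline{\RNp})$, and then for $w\in\mathcal D_m$ by
density, polar coordinates give
\begin{equation}\label{eq:polar}
\E_0(w)=\int_\R\big(\|\widetilde w'+\nu\widetilde w\|^2
+\|\nabla\widetilde w\|^2\big)dt
=\int_\R\big(\|\widetilde w'\|^2+\|\nabla\widetilde w\|^2
+\nu^2\|\widetilde w\|^2\big)dt ,
\end{equation}
because the mixed term is a derivative. Similarly,
\begin{equation}\label{eq:polar2}
\int_{\RNp}y^{1-2s}\frac{w^2}{|z|^2}\,dz=\int_\R\|\widetilde w\|^2dt,\qquad
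\int_{\R^N}\frac{w(0,x)^2}{|x|^{2s}}\,dx=\int_\R\int_{\SN}\widetilde w^2\,dS'dt .
\end{equation}
In particular we have the Hardy inequality
\begin{equation}\label{eq:hardy}
\nu^2\int_{\RNp}y^{1-2s}\frac{w^2}{|z|^2}\,dz\le\E_0(w)\le\E_m(w).
\end{equation}

For $T\in\R$ let $X_T=L^2(T,\infty;V)\cap H^1(T,\infty;L)$. Writing
$v_k=\la v,\psi_k\ra$, we give it the norm
\begin{equation}\label{eq:X}
\|v\|_{X_T}^2=\int_T^\infty\big(\|v'\|^2+q(v)\big)dt
=\sum_k\int_T^\infty\big(|v_k'|^2+\lambda_k^2v_k^2\big)dt .
\end{equation}
For $r>0$ let $Q_r=(0,r)\times B'_r$, and let $H^1(Q_r;y^{1-2s})$ be the
completion of $C^\infty(\overline{Q_r})$ for
$\|w\|_{Q_r}^2=\int_{Q_r}y^{1-2s}(|\nabla w|^2+w^2)\,dz$. By \eqref{eq:1d}, the
trace maps this space continuously into $L^2(B'_r)$. The change of variables
above, restricted to $|z|<2r$, and Lemma \ref{l:sphere} give
\begin{equation}\label{eq:back}
\|w\|_{Q_r}+\big\||x|^{-s}w(0,\cdot)\big\|_{L^2(B_r')}
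\le C_r\|\widetilde w\|_{X_{-\log(2r)}} .
\end{equation}

\section{H\"older estimates for traces}\label{s:holder}

We say that $w\in H^1(Q_r;y^{1-2s})$ is a \emph{solution in $Q_r$ with mass $m$
and datum $f$} if
\[
\E_m(w,\Phi)=\kappa_s\int_{B_r'}f\,\Phi(0,\cdot)\,dx
\quad\text{for all }\Phi\in C_c^\infty([0,r)\times B_r') .
\]
All constants in this section are independent of $m\ge0$.

\begin{Lemma}\label{l:smooth}
Let $w$ be a solution in $Q_r$ with datum $0$, and let $\rho<r$. Then every
tangential derivative $\partial_x^jw$ is a solution in $Q_\rho$ with datum $0$,
and $\|w(0,\cdot)\|_{C^n(B'_\rho)}\le C\|w\|_{Q_r}$ for every $n$, with
$C=C(N,s,n,\rho,r)$.
\end{Lemma}

\begin{proof}
Test with $\eta^2w$, where $\eta$ is a cut-off function, and drop the mass term.
This gives
\[
\int y^{1-2s}\eta^2|\nabla w|^2\,dz\le4\int y^{1-2s}|\nabla\eta|^2w^2\,dz .
\]
Difference quotients of $w$ in $x$ are solutions with datum $0$ in smaller
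cylinders, and their weighted $L^2$ norms are at most $\|w\|_{Q_r}$. Applying the
inequality to them and passing to the weak limit, we find that $\partial_{x_i}w$
is a solution in $Q_\rho$ with norm at most $C\|w\|_{Q_r}$. By induction the same
holds for each $\partial_x^jw$. Taking traces, we bound all derivatives of
$w(0,\cdot)$ in $L^2(B'_\rho)$, and the Sobolev embedding concludes the proof.
\end{proof}

The operator with symbol $(|\xi|^2+m^2)^{-s}$ is
\[
G_mf=\frac1{\Gamma(s)}\int_0^\infty\sigma^{s-1}e^{-m^2\sigma}
e^{\sigma\Delta}f\,d\sigma .
\]
Since $N>2s$, splitting the integral at $|\xi|=1$ gives
\begin{equation}\label{eq:Genergy}
\|G_mf\|_{H^s_m}^2\le\int_{\R^N}|\xi|^{-2s}|\widehat f|^2d\xi
\le C\big(\|f\|_{L^1}^2+\|f\|_{L^2}^2\big).
\end{equation}
Call a pair of spaces $(Y,Z)$ \emph{admissible} if it is $(L^{p_1},L^{p_2})$
with $d:=N/p_1-N/p_2\in[0,2s)$, or $(C^\alpha,C^\beta)$ with
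$d:=\beta-\alpha\in[0,2s)$. Here $C^0$ is read as $L^\infty$. In both cases the
heat semigroup on $\R^N$ satisfies the usual smoothing estimate
$\|e^{\sigma\Delta}f\|_Z\le C\sigma^{-d/2}\|f\|_Y$ for $0<\sigma\le1$.

\begin{Lemma}\label{l:pot}
If $(Y,Z)$ is admissible and $\rho<r$, then
$\|G_mf\|_{Z(B_\rho')}\le C\big(\|f\|_{Y(B_r')}+\|f\|_{L^1(\R^N)}\big)$.
\end{Lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B_r')$ equal $1$ near $\overline{B'_\rho}$. For
$\sigma\le1$, apply the smoothing estimate to $\eta f$, and note that each
derivative of $e^{\sigma\Delta}((1-\eta)f)$ is bounded on $B'_\rho$ by
$C\|f\|_{L^1}$. For $\sigma\ge1$, each derivative of $e^{\sigma\Delta}f$ is
bounded by $C\sigma^{-N/2}\|f\|_{L^1}$. These bounds are integrable against
$\sigma^{s-1}d\sigma$, because $d<2s<N$.
\end{proof}

\begin{Proposition}\label{p:holder}
Let $w$ be a solution in $Q_{2r}$ with datum $Pu$, where $u=w(0,\cdot)$. Then
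\[
\|u\|_{C^\beta(B'_r)}\le C(N,s,r,\beta,M)\,\|w\|_{Q_{2r}}
\]
if $\|P\|_{L^\infty(B'_{2r})}\le M$ and $\beta<2s$, and also if
$\|P\|_{C^1(B'_{2r})}\le M$ and $\beta<1+2s$.
\end{Proposition}

\begin{proof}
Let $f=Pu$ in $B'_{2r}$ and $f=0$ elsewhere, so that
$\|f\|_{L^1}+\|f\|_{L^2}\le C\|w\|_{Q_{2r}}$. By \eqref{eq:ext},
\eqref{eq:hardy} and \eqref{eq:Genergy}, $\mathcal H_mG_mf$ is a solution in
$Q_{2r}$ with datum $f$ and norm at most $C\|w\|_{Q_{2r}}$. Hence $u-G_mf$ is
the trace of a solution with datum $0$. Lemmas \ref{l:smooth} and \ref{l:pot}
now give, for every admissible pair,
\[
\|u\|_{Z(B'_\rho)}\le C\big(\|Pu\|_{Y(B'_{\rho'})}+\|w\|_{Q_{2r}}\big),
\qquad \rho<\rho'\le2r .
\]
Finitely many applications on shrinking balls lead from $L^2$ to $L^\infty$, and
one more leads to $C^\beta$ for any $\beta<2s$. If $\|P\|_{C^1}\le M$, then
multiplication by $P$ is bounded on $C^\alpha$ for each $\alpha<1$. The iteration
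then reaches any such $C^\alpha$, and one more step reaches $C^\beta$ for any
$\beta<1+2s$.
\end{proof}

\section{Asymptotics on the cylinder}\label{s:cyl}

Let $u$ be as in Theorem \ref{t:main}, let $w=\mathcal H_mu$, and let
$v=\widetilde w$. By \eqref{eq:polar}, $v\in X_T$ for every $T$. In $\RNp$ the
function $w$ solves an elliptic equation with analytic coefficients, so it is
real analytic there. Since $w\not\equiv0$, it follows that
\begin{equation}\label{eq:nonzero}
\|v\|_{X_T}>0\quad\text{for every }T .
\end{equation}
For large $t$ we define a symmetric form on $V$ by
\[
b_t(\psi,\varphi)=m^2e^{-2t}\la\psi,\varphi\ra
-\kappa_se^{-2st}\int_{\SN}h(e^{-t}\theta')\psi\varphi\,dS',
\]
and set $q_t=q+b_t$. Let $\|\cdot\|_*$ be the norm of bilinear forms on $(V,q)$.
By \eqref{eq:h} and Lemma \ref{l:sphere}, there is $t_0$ such that $t\mapsto b_t$
is of class $C^1$ on $[t_0,\infty)$, with derivative $\dot b_t$, and
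\begin{equation}\label{eq:b}
\|b_t\|_*\le\tfrac12,\qquad\|b_t\|_*+\|\dot b_t\|_*\le Ce^{-\chi t}
\qquad\text{for }t\ge t_0 .
\end{equation}
By \eqref{eq:ext}, $\E_m(w,\Phi)=\kappa_s\int Wu\,\Phi(0,\cdot)\,dx$ for smooth
$\Phi$ supported in $\{|z|<e^{-t_0}\}$. The change of variables in
\eqref{eq:polar}--\eqref{eq:polar2} turns this into
\begin{equation}\label{eq:ode}
\int_{t_0}^\infty\big(\la v',\varphi'\ra+q_t(v,\varphi)\big)dt=0
\quad\text{for all }\varphi\in X_{t_0}\text{ with }\varphi(t_0)=0 .
\end{equation}
Here we used that $C_c^\infty((t_0,\infty)\times\overline{\Sp})$ is dense among
such $\varphi$, as one sees by truncating the series in \eqref{eq:X}. The next
result depends only on Lemma \ref{l:sphere} and on
\eqref{eq:nonzero}--\eqref{eq:ode}.

\begin{Theorem}\label{t:cyl}
There are $k_0\ge1$, an eigenfunction $\psi\ne0$ of \eqref{eq:eig} with
eigenvalue $\mu_{k_0}(a)$, and $\delta>0$ such that
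\[
\|v-e^{-\lambda_{k_0}t}\psi\|_{X_T}=O\big(e^{-(\lambda_{k_0}+\delta)T}\big)
\quad\text{as }T\to+\infty .
\]
\end{Theorem}

A translation in $t$ only multiplies $\psi$ by a constant, so we take $t_0=0$ in
the proof.

\begin{Lemma}\label{l:lower}
There are $c,K>0$ such that $\|v\|_{X_T}\ge ce^{-KT}$ for all $T\ge0$.
\end{Lemma}

\begin{proof}
Consider the locally absolutely continuous functions
\[
H(t)=\|v(t)\|^2,\qquad
D(t)=\int_t^\infty\big(\|v'(\sigma)\|^2+q_\sigma(v(\sigma))\big)d\sigma
\ge\tfrac12\|v\|_{X_t}^2>0 .
\]
Let $\zeta\in C_c^\infty(0,\infty)$ and $\eta(t)=\int_0^t\zeta$. Taking
$\varphi=\eta v$ in \eqref{eq:ode} and using Fubini's theorem, we get
$\int\zeta\,(\la v,v'\ra+D)\,dt=0$. As $\zeta$ is arbitrary,
\begin{equation}\label{eq:outer}
D=-\la v,v'\ra=-\tfrac12H'\quad\text{a.e.}
\end{equation}
In particular $H$ is strictly decreasing, hence positive.

Let $J(f)=\int_0^\infty(\|f'\|^2+q_t(f))\,dt$. By \eqref{eq:ode},
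$J(v+\varphi)=J(v)+J(\varphi)\ge J(v)$ whenever $\varphi\in X_0$ and
$\varphi(0)=0$. For small $|\e|$, define $v^\e\in X_0$ by
$v^\e(t+\e\eta(t))=v(t)$. Then $v^\e(0)=v(0)$, so
\[
J(v^\e)=\int_0^\infty\Big(\frac{\|v'\|^2}{1+\e\zeta}
+(1+\e\zeta)\,q_{t+\e\eta(t)}(v)\Big)dt
\]
is minimal at $\e=0$. By \eqref{eq:b} we may differentiate under the integral
sign, which gives $\int\zeta\,(\|v'\|^2-q_t(v))\,dt=\int\eta\,\dot b_t(v)\,dt$.
Therefore
\begin{equation}\label{eq:inner}
\|v'\|^2-q_t(v)=\int_t^\infty\dot b_\sigma(v(\sigma))\,d\sigma
\le Ce^{-\chi t}D\quad\text{a.e.}
\end{equation}

By \eqref{eq:inner}, $D'=-\|v'\|^2-q_t(v)\le-2\|v'\|^2+Ce^{-\chi t}D$. By
\eqref{eq:outer}, $\|v'\|^2\ge D^2/H$. Hence
\[
\Big(\log\frac DH\Big)'=\frac{D'}D+\frac{2D}H\le Ce^{-\chi t} .
\]
Thus $D\le KH$ for some $K$, that is, $H'\ge-2KH$. We conclude that
\[
H(0)e^{-2KT}\le H(T)=-2\int_T^\infty\la v,v'\ra\,dt
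\le\lambda_1^{-1}\|v\|_{X_T}^2 .\qedhere
\]
\end{proof}

\begin{Lemma}\label{l:improve}
Suppose that $\|v\|_{X_T}=O(e^{-\omega_0T})$, and let
$\omega\in(0,\omega_0+\chi)$ be different from all the $\lambda_k$. Then there
are real numbers $c_k$ such that
\begin{equation}\label{eq:expansion}
\Big\|v-\sum_{\lambda_k<\omega}c_ke^{-\lambda_kt}\psi_k\Big\|_{X_T}
=O(e^{-\omega T}) .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:ode}, $-v_k''+\lambda_k^2v_k=f_k$ on $(0,\infty)$, where
$f_k=-b_t(v,\psi_k)$. Set $f_k=0$ for $t<0$. Since the $\psi_k/\lambda_k$ are
orthonormal for $q$, we have $\sum_k\lambda_k^{-2}f_k^2\le\|b_t\|_*^2\,q(v)$. So
\begin{equation}\label{eq:f}
\sum_k\lambda_k^{-2}\|e^{\omega t}f_k\|_{L^2(\R)}^2
\le C\sum_{n=0}^\infty e^{2(\omega-\chi)n}\|v\|_{X_n}^2<\infty .
\end{equation}
We solve $-(\partial_t-\omega)^2g_k+\lambda_k^2g_k=e^{\omega t}f_k$ on $\R$ by
the Fourier transform. The symbol satisfies
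\[
\big|(\lambda_k+\omega-i\xi)(\lambda_k-\omega+i\xi)\big|
\ge(\lambda_k-\omega)^2+\xi^2\ge c\,(\lambda_k^2+\xi^2),
\]
with $c>0$ independent of $k$, because $\lambda_k\ne\omega$ and
$\lambda_k\to\infty$. Hence
\[
\int_\R\big(|g_k'|^2+\lambda_k^2g_k^2\big)dt
\le c^{-2}\lambda_k^{-2}\|e^{\omega t}f_k\|_{L^2(\R)}^2 .
\]
By \eqref{eq:f}, the function $R=e^{-\omega t}\sum_kg_k\psi_k$ satisfies
$\|R\|_{X_T}=O(e^{-\omega T})$.

The $k$-th coefficient of $v-R$ belongs to $L^2(0,\infty)$ and is annihilated by
$-\partial_t^2+\lambda_k^2$. It is therefore of the form $c_ke^{-\lambda_kt}$,
and $\sum_k\lambda_kc_k^2=\|v-R\|_{X_0}^2<\infty$. The modes with
$\lambda_k>\omega$ contribute
$\sum_{\lambda_k>\omega}\lambda_kc_k^2e^{-2\lambda_kT}=O(e^{-2\omega T})$ to
$\|v-R\|^2_{X_T}$, and \eqref{eq:expansion} follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:cyl}}
Start from $\omega_0=0$ and apply Lemma \ref{l:improve} with some
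$\omega>\omega_0+\chi/2$. If the finite sum in \eqref{eq:expansion} is zero,
repeat with $\omega$ in place of $\omega_0$. By Lemma \ref{l:lower} this cannot
go on forever, so at some step the sum is not zero. Let $k_0$ be the first index
with $c_{k_0}\ne0$, and take $\psi=\sum_{\lambda_k=\lambda_{k_0}}c_k\psi_k$.
\qed

\subsection{Proofs of Theorem \ref{t:main} and Corollary \ref{c:ucp}}

\begin{proof}[Proof of Theorem \ref{t:main}]
With $k_0$ and $\psi$ given by Theorem \ref{t:cyl}, set
\[
\gamma=\lambda_{k_0}-\nu,\qquad\Psi(z)=|z|^\gamma\psi(z/|z|),\qquad
w_\tau(z)=\tau^{-\gamma}w(\tau z),\qquad u_\tau=w_\tau(0,\cdot).
\]
Then $\widetilde\Psi(t)=e^{-\lambda_{k_0}t}\psi$ and
$\widetilde{w_\tau}(t)=\tau^{-\lambda_{k_0}}v(t-\log\tau)$. By
Theorem \ref{t:cyl} and \eqref{eq:back}, for every $r>0$,
\begin{equation}\label{eq:rate}
\|w_\tau-\Psi\|_{Q_r}
+\big\||x|^{-s}(u_\tau-\Psi(0,\cdot))\big\|_{L^2(B'_r)}=O(\tau^\delta)
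\quad\text{as }\tau\to0^+ .
\end{equation}

For small $\tau$, $w_\tau$ is a solution in $Q_r$ with mass $\tau m$ and datum
$W_\tau u_\tau$, where
\[
W_\tau(x)=a(x/|x|)|x|^{-2s}+\tau^{2s}h(\tau x).
\]
By \eqref{eq:h}, $|W_\tau|\le C|x|^{-2s}$ in $B_r'$. Under \eqref{eq:grad}, also
$|\nabla W_\tau|\le C|x|^{-1-2s}$. We apply Proposition \ref{p:holder},
translated to small balls away from the origin. It shows that $u_\tau$ stays
bounded in $C^\beta_\loc(\R^N\setminus\{0\})$ for all $\beta$ in the range (i)
or (ii), respectively. These ranges are open, so \eqref{eq:rate} and the
Arzel\`a--Ascoli theorem give \eqref{eq:conv} in the same spaces.

It remains to see that $\psi(0,\cdot)\not\equiv0$. Suppose otherwise. Passing to
the limit in the equation for $w_\tau$ by \eqref{eq:rate}, we find that $\Psi$ is
a solution with mass $0$ and datum $0$ in every $Q_r$. By Lemma \ref{l:smooth}
so is each $\partial_x^j\Psi$. This function is homogeneous of degree
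$\gamma-|j|$ and belongs to $L^2(Q_1;y^{1-2s})$, so it vanishes when $|j|$ is
large. A nonzero $\partial_x^j\Psi$ with $|j|$ maximal depends only on $y$. Having
mass $0$ and datum $0$, it is a constant. But its trace is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ucp}]
Part (i) holds because the limit in \eqref{eq:conv} is not zero. In (ii) we may
take $x_0=0$. Then \eqref{eq:h} holds with $\chi=s$, and \eqref{eq:pos} holds
because $\mu_1(0)=0$. Now $W_\tau=\tau^{2s}h(\tau\,\cdot)$ is bounded in
$C^1(B_r')$, so in the previous proof Proposition \ref{p:holder} applies on
balls centered at the origin too. If the zero set of $u$ in $\Omega$ had positive
measure, we could choose for $x_0$ one of its density points. Then $u_\tau\to0$
in measure on $B_1'$, although the limit in \eqref{eq:conv} is not zero.
\end{proof}

\section{Appendix: Sharpness of the H\"older exponent}

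Assumption \eqref{eq:h} allows arbitrarily steep transitions in the angular
variable. We place one at each scale.

\begin{proof}[Proof of Proposition \ref{p:counter}]
Fix $\phi\in C_c^\infty(\frac18,1)$ with $0\le\phi\le1$ and $\phi=1$ on
$[\frac14,\frac12]$. For integers $k_j$ to be chosen, set
\[
f_{j,k}(x)=\phi(8^j|x|)\Big(1+\tanh\frac{kx_1}{|x|}\Big),\qquad
f=\sum_{j\ge1}f_{j,k_j},\qquad u=G_mf,\qquad h=\frac fu .
\]
The terms of the series have disjoint supports in $B_1'$. So $f$ is smooth away
from $0$, $0\le f\le2$, and $x\cdot\nabla f$ is bounded. The kernel of $G_m$ is
positive and at most $C|x|^{2s-N}$. Together with \eqref{eq:Genergy} and
Lemma \ref{l:pot}, this shows that $u\in H^s_m(\R^N)$ is positive, bounded,
continuous, and smooth away from $0$. Differentiating the identity
$u(\tau\,\cdot)=\tau^{2s}G_{\tau m}(f(\tau\,\cdot))$ at $\tau=1$, and using
$2m^2\sigma e^{-m^2\sigma}\le1$, we get
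\[
|x\cdot\nabla u|\le G_0\big((2s+1)f+|x\cdot\nabla f|\big)\le C .
\]
Hence $h$ and $x\cdot\nabla h$ are bounded near $0$, \eqref{eq:h} holds with
$\chi=s$, and $u$ solves \eqref{eq:main} with $a\equiv0$. Since $u(0)>0$, the
exponent in \eqref{eq:conv} is $\gamma=0$.

Let $A=\{\frac14<|x|<\frac12\}$ and $A_j=8^{-j}A$. Choose exponents
$\beta_j>2s$ decreasing to $2s$, with the same integer part as $2s$, and put
$\|U\|_j=\|U(8^{-j}\cdot)\|_{C^{\beta_j}(A)}$. We claim that
$\sup_k\|G_mf_{j,k}\|_j=\infty$ for each $j$. As $k\to\infty$, $G_mf_{j,k}$
converges pointwise to the bounded function $U=G_mF$, where
$F=2\phi(8^j|x|)\mathbf 1_{\{x_1>0\}}$. If the claim were false, $U$ would belong
to $C^{\beta_j}(A_j)$. Then $U-e^{\sigma\Delta}U=O(\sigma^{\beta_j/2})$ locally
uniformly in $A_j$, and the subordination formula
\[
F=\Dsm U=m^{2s}U+\frac s{\Gamma(1-s)}\int_0^\infty
e^{-m^2\sigma}\big(U-e^{\sigma\Delta}U\big)\frac{d\sigma}{\sigma^{1+s}}
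\]
would show that $F$ agrees a.e.\ in $A_j$ with a continuous function. But $F$
jumps across $\{x_1=0\}$, which meets $A_j$ because $N\ge2$. The claim is proved.

The function $f-f_{j,k_j}$ vanishes on $\{8^{-j-1}<|x|<8^{-j}\}$, a neighborhood
of $\overline{A_j}$. By Lemma \ref{l:pot}, $\|G_m(f-f_{j,k_j})\|_j\le C_j$, with
$C_j$ independent of the sequence $(k_i)$. Choose $k_j$ such that
$\|G_mf_{j,k_j}\|_j\ge C_j+j$. Then $\|u\|_j\ge j$ for all $j$, so the sequence
$u(8^{-j}\cdot)$ is unbounded in $C^\beta(A)$ for every $\beta>2s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN1} S. Agmon, L. Nirenberg, \emph{Properties of solutions of ordinary
differential equations in Banach space}, Comm. Pure Appl. Math. 16 (1963),
121--239.

\bibitem{AN2} S. Agmon, L. Nirenberg, \emph{Lower bounds and uniqueness theorems
for solutions of differential equations in a Hilbert space}, Comm. Pure Appl.
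Math. 20 (1967), 207--229.

\bibitem{Alm} F. J. Almgren, Jr., \emph{$Q$ valued functions minimizing
Dirichlet's integral and the regularity of area minimizing rectifiable currents
up to codimension two}, Bull. Amer. Math. Soc. 8 (1983), 327--328.

\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem related to
the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007),
1245--1260.

\bibitem{DFV} A. De Luca, V. Felli, S. Vita, \emph{Unique continuation from
conical boundary points for fractional equations}, arXiv:2405.12718.

\bibitem{FF0} M. M. Fall, V. Felli, \emph{Unique continuation property and local
asymptotics of solutions to fractional elliptic equations}, Comm. Partial
Differential Equations 39 (2014), 354--397.

\bibitem{FF} M. M. Fall, V. Felli, \emph{Unique continuation properties for
relativistic Schr\"odinger operators with a singular potential},
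arXiv:1312.6516; Discrete Contin. Dyn. Syst. 35 (2015), 5827--5867.

\bibitem{FeFe} V. Felli, A. Ferrero, \emph{On semilinear elliptic equations with
borderline Hardy potentials}, arXiv:1209.4852.

\bibitem{FS} V. Felli, G. Siclari, \emph{Sobolev-type regularity and
Pohozaev-type identities for some degenerate and singular problems},
arXiv:2201.02960.

\bibitem{GL} N. Garofalo, F.-H. Lin, \emph{Monotonicity properties of
variational integrals, $A_p$ weights and unique continuation}, Indiana Univ.
Math. J. 35 (1986), 245--268.

\bibitem{Herbst} I. W. Herbst, \emph{Spectral theory of the operator
$(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. 53 (1977), 285--294.

\bibitem{Ko} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic
equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch.
16 (1967), 209--292.

\bibitem{MP} V. G. Maz'ya, B. A. Plamenevskii, \emph{On the asymptotic behavior
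of solutions of differential equations in Hilbert space}, Math. USSR-Izv. 6
(1972), 1067--1116.

\bibitem{Pazy} A. Pazy, \emph{Asymptotic expansions of solutions of ordinary
differential equations in Hilbert space}, Arch. Rational Mech. Anal. 24 (1967),
193--218.

\bibitem{Pr} H. Prasad, \emph{Strong unique continuation for fractional
Schr\"odinger operators}, arXiv:2608.30232.

\bibitem{Ru} A. R\"uland, \emph{Unique continuation for fractional Schr\"odinger
equations with rough potentials}, Comm. Partial Differential Equations 40
(2015), 77--114.

\bibitem{Si} L. Silvestre, \emph{Regularity of the obstacle problem for a
fractional power of the Laplace operator}, Comm. Pure Appl. Math. 60 (2007),
67--112.

\bibitem{ST} P. R. Stinga, J. L. Torrea, \emph{Extension problem and Harnack's
inequality for some fractional operators}, Comm. Partial Differential Equations
35 (2010), 2092--2122.

\end{thebibliography}

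\end{document}
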